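\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\XG}{\Xi_{\rm G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Gauges for the multiplicative golden mean shift]{The multiplicative golden mean shift has a sharp gauge threshold and no exact gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres and Solomyak proved that the multiplicative golden mean shift, a set of dimension $s=0.811\ldots$, has infinite Hausdorff measure in the gauge $t^s\exp[-c|\log t|/(\log|\log t|)^2]$ when $c$ is small. We find the exact value of $c$ beyond which the measure vanishes. More generally, for every gauge $\phi$ with $\log\phi(t)/\log t$ monotone, the measure vanishes if and only if an explicit second order linear differential equation is oscillatory. We also show that no gauge gives a positive $\sigma$-finite measure. The results extend to all primitive multiplicative shifts of finite type whose Hausdorff and Minkowski dimensions differ.
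\end{abstract}

\maketitle

\section{Introduction}

The multiplicative golden mean shift is the compact set
$$
\XG:=\Bigl\{\sum_{n=1}^\infty x_n2^{-n}:\ x_n\in\{0,1\},\ x_nx_{2n}=0\ \mbox{for all}\ n\Bigr\}.
$$
Its Minkowski dimension $0.82429\ldots$ was found by Fan, Liao and Ma \cite{Fan}. Kenyon, Peres and Solomyak \cite{KPS1,KPS2} showed that its Hausdorff dimension is $s=-\log_2p=0.81137\ldots$, where $p\in(0,1)$ solves $p^3=(1-p)^2$. A \emph{gauge} is a continuous nondecreasing function $\phi$ on $[0,\infty)$ which vanishes exactly at $0$, and $\Hk^\phi$ is the associated Hausdorff measure. Formulas for gauges are meant for small $t$, and $\log$ is the natural logarithm.

\begin{theorem}[Peres and Solomyak \cite{PS}]\label{th-PS}
If $c>0$ is small enough, then $\Hk^\phi$ is not $\sigma$-finite on $\XG$ for
\begin{equation}\label{gauge-c}
\phi(t)=t^s\exp\Bigl[-c\,\frac{|\log t|}{(\log|\log t|)^2}\Bigr].
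\end{equation}
If the exponent $2$ is replaced by a smaller number, then $\Hk^\phi(\XG)=0$.
\end{theorem}

This does not decide whether the measure vanishes for any of the gauges (\ref{gauge-c}). To state the answer, put
\begin{equation}\label{ab}
\begin{split}
a&=\frac{p(1-p)(\log p)^2\log2}{(3-p)^3}\approx0.003744,\\
b&=a\log 2\,\Bigl[\frac{1+p}{3-p}+\frac{2(3-4p-p^2)|\log p|}{3(3-p)^2}\Bigr]\approx0.001742.
\end{split}
\end{equation}
A second order linear differential equation is \emph{oscillatory} if its solutions have arbitrarily large zeros. Our main result is the following.

\begin{theorem}\label{th-gold}
{\bf (i)} For the gauge (\ref{gauge-c}), the measure $\Hk^\phi$ is not $\sigma$-finite on $\XG$ if $c\le a$, and $\Hk^\phi(\XG)=0$ if $c>a$.

{\bf (ii)} Let $\phi$ be any gauge of the form
\begin{equation}\label{gauge-g}
\phi(t)=t^{\,s+g(\log|\log t|)}
\end{equation}
with $g$ monotone. If the equation
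\begin{equation}\label{ode}
4a\,y''(\tau)+\bigl(g(\tau)-4b\,\tau^{-3}\bigr)\,y(\tau)=0
\end{equation}
is oscillatory, then $\Hk^\phi(\XG)=0$. Otherwise $\Hk^\phi$ is not $\sigma$-finite on $\XG$.

{\bf (iii)} For every gauge $\phi$, the measure $\Hk^\phi$ is either zero or not $\sigma$-finite on $\XG$.
\end{theorem}

The proof works in the general setting of \cite{KPS2}. Fix integers $m,q\ge2$ and a nonempty closed set $\Om\subset\Sigma_m:=\{0,\ldots,m-1\}^\N$. Let
$$
X=\bigl\{x\in\Sigma_m:\ (x_{q^ri})_{r\ge0}\in\Om\ \mbox{whenever}\ q\nmid i\bigr\},\qquad
\Xi=\Bigl\{\sum_{n=1}^\infty x_nm^{-n}:\ x\in X\Bigr\}.
$$

\begin{theorem}\label{th-gen}
Suppose that $s:=\dim_H\Xi<\dim_M\Xi$. There are an integer $k\ge1$ and constants $a>0$, $b\in\R$, given by (\ref{def-ab}) below, with the following properties.

{\bf (i)} Let $M=k(k+1)\cdots(2k-1)$ and
$$
\phi(t)=t^s\exp\Bigl[-c\,\frac{|\log t|}{(\log|\log t|)^{2k}}\Bigr].
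$$
Then $\Hk^\phi$ is not $\sigma$-finite on $\Xi$ if $c\le aM^2$, and $\Hk^\phi(\Xi)=0$ if $c>aM^2$.

{\bf (ii)} If $k=1$, then Theorem~\ref{th-gold}(ii) holds for $\Xi$, with these $s,a,b$.

{\bf (iii)} If $\Om$ is the shift of finite type defined by a primitive $0$-$1$ matrix $A$, then $k=1$, and for every gauge $\phi$ the measure $\Hk^\phi$ is either zero or not $\sigma$-finite on $\Xi$.
\end{theorem}

\noindent{\bf Remarks.} 1. The oscillation tests of Kneser and Weber (see \cite{KT}) turn Theorem~\ref{th-gold}(ii) into an infinite scale of thresholds. Let $\log^{(i)}$ be the $i$-fold logarithm, let $d\ge1$, and take
$$
g(\tau)=\frac a{\tau^2}\Bigl(1+\sum_{i=1}^{d-1}\frac1{(\log^{(1)}\tau\cdots\log^{(i)}\tau)^2}+\frac{\gamma}{(\log^{(1)}\tau\cdots\log^{(d)}\tau)^2}\Bigr).
$$
Then $\Hk^\phi(\XG)=0$ exactly when $\gamma>1$. For such regular gauges the term containing $b$ has no effect.

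2. Theorem~\ref{th-gold}(iii) answers the question in \cite[Remark 2]{PS}. It asks for an analog of the soft argument of \cite{LG,Peres}, which rules out positive finite measure for self-affine carpets. Our argument rules out positive $\sigma$-finite measure as well. Theorem~\ref{th-gen} supplies the extension to shifts of finite type anticipated in \cite[Remark 3]{PS}.

3. Theorem~\ref{th-PS} is modeled on a theorem of Peres \cite{Peres} about Bedford--McMullen carpets. Qiu and Wang studied the critical Hausdorff measure of Bara\'nski carpets \cite{QW1}, and proved in \cite{QW2} that a dimension gap forces it to be infinite for Bedford--McMullen subshifts with weak specification. We do not know of a critical constant or an oscillation criterion in those settings.

4. Every $k\ge1$ occurs in Theorem~\ref{th-gen}, and the dichotomy in part (iii) can fail for an irreducible periodic matrix; see Section~\ref{sec-ex}. Monotonicity cannot be dropped from part (ii); see Section~\ref{sec-up}. For $k\ge2$ we obtain the threshold in part (i), but not a criterion for all monotone $g$.

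\section{Preliminaries and outline of the proof}

For $Y\subset\Sigma_m$, define $\Hk^\phi(Y)$ using covers by cylinders $[u]$, at cost $\phi(m^{-|u|})$ each. A set of diameter in $[m^{-n},m^{1-n})$ meets at most $m+2$ closed $m$-adic intervals of length $m^{-n}$. So for every gauge, the measures of $Y$ and of its image in $[0,1]$ agree up to a factor $m+2$, and we may replace $\Xi$ by $X$. We write $x_1^n=x_1\ldots x_n$.

Let $T$ be the tree of finite prefixes of elements of $\Om$, with root $\varnothing$. By \cite[Theorem 2.2]{KPS2}, our standing assumption $\dim_H\Xi<\dim_M\Xi$ means that $T$ is not spherically symmetric: some two vertices on the same level have different numbers of children.

For a probability measure $\mu$ on $\Om$ and $r\ge0$, let $h_r(\mu)$ be the conditional entropy of $\om_{r+1}$ given $\om_1^r$. Write each $l\in\N$ as $q^{r(l)}i(l)$ with $q\nmid i(l)$. The integers with $r(l)=r$ have density
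$$
c_r:=(q-1)q^{-r-1}.
$$
Put $J(i)=\{q^ri\}_{r\ge0}$ for $q\nmid i$, and $I_j=[q^j,q^{j+1})\cap\N$ for $j\ge0$. If $\nu$ is a probability measure on $X$, let $\nu_i$ be the law of $x|_{J(i)}$ and let $H_\nu(n)$ be the entropy of $x_1^n$. Conditioning reduces entropy, so
\begin{equation}\label{subadd}
H_\nu(l)-H_\nu(l-1)\le h_{r(l)}(\nu_{i(l)}).
\end{equation}
Frostman's lemma (see \cite[Section 3.1]{BP}) says that if $\Hk^\phi(X)>0$, then $X$ carries a probability measure $\nu$ with
\begin{equation}\label{frost}
\nu[x_1^n]\le C\phi(m^{-n})\ \mbox{ for all }x,n,\quad\mbox{whence}\quad H_\nu(n)\ge-\log\phi(m^{-n})-\log C.
\end{equation}

We shall use the optimal measure of \cite{KPS2}, with $q$ replaced by a nearby real number. (A related deformation of the weights in a variational principle appears in \cite{QW2}.) Let $\delta=1/20$, $|\theta|\le\delta$ and $z=e^\theta/q$. The system
$$
V_\theta(u)=\log\sum_{\mathsf a:\ u\mathsf a\in T}\exp\bigl(zV_\theta(u\mathsf a)\bigr),\qquad u\in T,
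$$
has a unique bounded solution, since the right side defines a $z$-contraction of $\ell^\infty(T)$. By the implicit function theorem, $\theta\mapsto V_\theta$ is a $C^\infty$ map into $\ell^\infty(T)$. Define a probability measure $\mu_\theta$ on $\Om$ by
$$
-\log\frac{\mu_\theta[\om_1^{r+1}]}{\mu_\theta[\om_1^r]}=\iota_r^\theta(\om):=V_\theta(\om_1^r)-zV_\theta(\om_1^{r+1}).
$$
The function $\iota_r^\theta(\om)$ and each of its $\theta$-derivatives are bounded uniformly in $r,\om,\theta$. Telescoping gives
\begin{equation}\label{tele}
\sum_{r\ge0}c_re^{\theta r}\iota_r^\theta(\om)=(1-1/q)V_\theta(\varnothing)\qquad\mbox{for all }\om\in\Om.
\end{equation}
By \cite[Theorem 2.2 and Proposition 2.5]{KPS2},
$$
h:=s\log m=\sum_{r\ge0}c_rh_r(\mu_0).
$$
For any $\mu$, the number
\begin{equation}\label{def-d}
d_r(\mu,\theta):=\int\iota_r^\theta\,d\mu-h_r(\mu)\ge0
\end{equation}
is a conditional relative entropy, and $d_0+\dots+d_r$ is the relative entropy of $\mu$ with respect to $\mu_\theta$ on words of length $r+1$. Finally, set
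$$
f_r(\theta)=h_r(\mu_\theta)-h_r(\mu_0),\qquad E_i(\theta)=\sum_{r\ge0}c_rr^if_r(\theta)\quad(i\ge0).
$$

\begin{lemma}\label{lem-mom}
There is a least $k\ge1$ such that $\partial_\theta^k\iota_r^\theta(\om)|_{\theta=0}\ne0$ for some $r,\om$. It has the following properties.

{\bf (i)} $\iota_r^\theta-\iota_r^0=O(|\theta|^k)$ uniformly, and $\sum_rc_rP(r)\iota_r^0$ is constant on $\Om$ for every polynomial $P$ of degree less than $k$.

{\bf (ii)} $|f_r^{(i)}(\theta)|\le C_i(r+1)^i$ for all $i\ge0$, and $f_r^{(i)}(0)=0$ for $i<k$. In particular, the functions $E_i$ are smooth.

{\bf (iii)} There are $\alpha>0$ and $\beta\in\R$ such that
\begin{gather*}
E_0=-\alpha\theta^{2k}-\beta\theta^{2k+1}+O(\theta^{2k+2}),\\
E_i=O(\theta^{2k})\quad(0<i<k),\qquad E_k=2\alpha\,k!\,\theta^k+O(|\theta|^{k+1}).
\end{gather*}

{\bf (iv)} If $k=1$, then
\begin{align}
E_0+\tfrac12\theta^2E_1'+\tfrac14\theta^3E_2'&=\tfrac12\beta\theta^3+O(\theta^4),\label{id-low}\\
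E_0+\theta E_1+\tfrac14\theta^2E_2&=\alpha\theta^2+\tfrac12\beta\theta^3+O(\theta^4).\label{id-up}
\end{align}
\end{lemma}

\begin{proof}
Allow $k=\infty$ for the moment. Differentiating (\ref{tele}) at $0$ shows that $\sum_rc_rr^i\iota_r^0$ is constant for each $i<k$. If $k=\infty$, then for all $\om,\om'$ the analytic function $\sum_rc_re^{\theta r}(\iota^0_r(\om)-\iota^0_r(\om'))$ vanishes identically. So each $\iota_r^0$ is constant, and every vertex on level $r$ has $\exp\iota_r^0$ children, contrary to assumption. Thus $k<\infty$, and (i) follows.

Since $\log\mu_\theta[u]$ is a sum of $|u|$ terms with bounded derivatives, we have $|\partial_\theta^i\mu_\theta[u]|\le C_i|u|^i\mu_\theta[u]$. These derivatives vanish at $0$ for $0<i<k$. As $h_r(\mu_\theta)=\int\iota_r^\theta\,d\mu_\theta$, this gives (ii).

By (i) and (\ref{def-d}), $E_i(\theta)=-\sum_rc_rr^id_r(\mu_\theta,0)$ for $0\le i<k$. The transition probabilities of $\mu_\theta$ along edges of $T$ are bounded away from zero. For such probability vectors, relative entropy is comparable to squared distance. Hence $d_r(\mu_\theta,0)=O(\theta^{2k})$ uniformly in $r$, and for at least one $r$ this is the exact order at $0$. This proves (iii) for $i<k$.

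By (\ref{tele}) and (\ref{def-d}), the measure $\mu_\theta$ maximizes $\sum_rc_re^{\theta r}h_r(\mu)$. Therefore
\begin{equation}\label{opt}
0=\sum_rc_re^{\theta r}f_r'(\theta)=\sum_{i=0}^{k+1}\frac{\theta^i}{i!}E_i'(\theta)+O(|\theta|^{2k+1}).
\end{equation}
The terms with $i\ne0,k$ are $O(\theta^{2k})$, which gives the expansion of $E_k$. If $k=1$, write $E_1=2\alpha\theta+\gamma_1\theta^2+O(|\theta|^3)$ and $E_2=\gamma_2\theta+O(\theta^2)$. The coefficient of $\theta^2$ in (\ref{opt}) gives $\gamma_1+\gamma_2/4=3\beta/2$, and (iv) follows by substitution.
\end{proof}

The constants in Theorem~\ref{th-gen} are $k$ and the coefficients in
\begin{equation}\label{def-ab}
D(\lambda):=\frac1{\log m}\sum_{r\ge0}c_rh_r(\mu_{\lambda\log q})=s-a\lambda^{2k}-b\lambda^{2k+1}+O(\lambda^{2k+2}).
\end{equation}
Thus $a=\alpha(\log q)^{2k}/\log m$ and $b=\beta(\log q)^{2k+1}/\log m$.

For a gauge (\ref{gauge-g}), put $G(\xi)=g(\xi\log q+\log\log m)\log m$. Then
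\begin{equation}\label{def-G}
-\log\phi(m^{-n})=n\bigl(h+G(\log_qn)\bigr)
\end{equation}
for large $n$. In Theorem~\ref{th-gen}(i) we may assume $c>0$, and we have
\begin{equation}\label{G-c}
G(\xi)=(c/a)\,\alpha\,\xi^{-2k}+O(\xi^{-2k-1}).
\end{equation}
In part (ii), the substitution $\tau=\xi\log q+\log\log m$ turns (\ref{ode}) into
\begin{equation}\label{ode2}
y''+Qy=0,\qquad\mbox{where}\quad4\alpha Q(\xi)=G(\xi)-4\beta\xi^{-3}+O(\xi^{-4}).
\end{equation}
Two cases of part (ii) need no further work. If $\lim g>0$, then (\ref{ode}) is oscillatory, and $\Hk^\phi(X)=0$ because $\dim_HX=s$. If $g\le0$ eventually, then (\ref{ode}) is nonoscillatory by comparison with $y''+y/(4\tau^2)=0$, and part (i) applies because $\phi(t)\ge t^s$. In the remaining case $g$ is positive and decreases to $0$. After altering $G$ on a bounded interval, we therefore assume in Sections~\ref{sec-low} and~\ref{sec-up} that \emph{$G$ is continuous, positive and nonincreasing on $[0,\infty)$}. Constants may depend on $m,q,\Om,\phi$.

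Parts (i) and (ii) rest on two propositions. The first uses the construction of \cite{PS}, which follows \cite{Peres}: the measure placed on $J(i)$ varies slowly with $i$.

\begin{proposition}\label{prop-low}
Let $(\theta_j)_{j\in\Z}$ be a sequence in $[-\delta,\delta]$, and put $\eta_j=\sum_{r\ge0}c_rf_r(\theta_{j-r})$. If $\eta_j\ge G(j)+q^{-j/4}$ for all large $j$, then $\Hk^\phi$ is not $\sigma$-finite on $X$.
\end{proposition}

The second is a weighted version, for entropies, of the averaging over scales used in \cite{KPS2} to bound the dimension from above.

\begin{proposition}\label{prop-up}
Suppose that $\Hk^\phi(X)>0$. There is $C$ such that every positive summable sequence $(w_j)_{j\ge0}$ with $|\log(w_{j+1}/w_j)|\le\delta$ satisfies
\begin{equation}\label{dual}
\sum_{j\ge0}\frac{qw_j-w_{j+1}}{q-1}\,G(j+1)\le\sum_{j\ge0}\Gamma_j+Cw_0,
\end{equation}
where $\Gamma_j=\sup_\mu\sum_{r\ge0}c_rw_{j+r}\bigl(h_r(\mu)-h_r(\mu_0)\bigr)$.
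\end{proposition}

For part (ii) we take a solution $y$ of (\ref{ode2}). The lower bound uses a small perturbation of $\theta_j=2y'(j)/y(j)$, and the upper bound uses a truncation of $w_j=y(j)^2$. Part (iii) is proved by a separate argument in Section~\ref{sec-all}.

\section{Lower bounds for Hausdorff measure}\label{sec-low}

\begin{proof}[Proof of Proposition~\ref{prop-low}]
Let $\Prob$ be the measure on $X$ under which the sequences $x|_{J(i)}$ are independent, with law $\mu_{\theta_j}$ for $i\in I_j$. A position $l\in I_j$ with $r(l)=r$ contributes $h_r(\mu_{\theta_{j-r}})$ to the entropy. The number of such positions up to $n$ is $c_r|I_j\cap[1,n]|+O(1)$ for $r\le j$, and zero for $r>j$. Also $\sum_{r>j}c_r|I_j|\le1$. Since $G$ is nonincreasing, (\ref{def-G}) gives
$$
H_\Prob(n)=\sum_j|I_j\cap[1,n]|\,(h+\eta_j)+O(\log^2n)\ge-\log\phi(m^{-n})+n^{3/4}-O(\log^2n).
$$
The variable $-\log\Prob[x_1^n]$ has mean $H_\Prob(n)$ and is a sum of at most $n$ independent terms of size $O(\log n)$. By Hoeffding's inequality \cite{Hoeffding}, it falls more than $n^{2/3}$ below its mean with probability at most $\exp(-n^{1/3}/(C\log^2n))$. By the Borel--Cantelli lemma, $\Prob[x_1^n]/\phi(m^{-n})\to0$ almost surely.

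Let $X_{N,\eps}$ be the set where this ratio is at most $\eps$ for all $n\ge N$. Covering by cylinders gives $\Prob(Y\cap X_{N,\eps})\le\eps\Hk^\phi(Y)$ for Borel sets $Y$. Letting $N\to\infty$ and then $\eps\to0$, we see that sets of finite $\Hk^\phi$ measure are $\Prob$-null. So countably many of them cannot cover $X$.
\end{proof}

In both applications we take $\theta_j=\theta(j)$ for large $j$, for a suitable function $\theta(\xi)$, and $\theta_j=0$ otherwise. In the sums over $r$ below, the terms with $r>j/2$ have a total which is exponentially small in $j$, so they can be removed or restored freely.

\begin{proof}[Proof of Theorem~\ref{th-gen}(i) for $c\le aM^2$]
It suffices to treat $c=aM^2$. Put $S=\sum_{i=k}^{2k-1}1/i$ and
$$
\Theta(\xi)=M\xi^{-k}\Bigl(1+\frac S{\log\xi}\Bigr),\qquad\theta(\xi)=\Theta(\xi)^{1/k}.
$$
Then $\theta^{(i)}=O(\xi^{-1-i})$. By the chain rule, if a smooth function $f$ vanishes to order $d$ at $0$, then $(f\circ\theta)^{(i)}=O(\xi^{-d-i})$. In particular, Lemma~\ref{lem-mom}(ii) gives $(f_r\circ\theta)^{(k+1)}=O((r+1)^{k+1}\xi^{-2k-1})$. Expanding $f_r(\theta(j-r))$ about $j$ and using Lemma~\ref{lem-mom}(iii), we get
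\begin{align*}
\eta_j&=\sum_{i=0}^k\frac{(-1)^i}{i!}(E_i\circ\theta)^{(i)}(j)+O(j^{-2k-1})\\
&=\alpha\bigl(2(-1)^k\Theta^{(k)}(j)-\Theta(j)^2\bigr)+O(j^{-2k-1}).
\end{align*}
Differentiation gives
$$
(-1)^k\Theta^{(k)}(\xi)=M^2\xi^{-2k}\Bigl(1+\frac S{\log\xi}+\frac{S^2}{\log^2\xi}+O(\log^{-3}\xi)\Bigr).
$$
Hence $\eta_j=\alpha M^2j^{-2k}\bigl(1+S^2\log^{-2}j+O(\log^{-3}j)\bigr)$. By (\ref{G-c}), Proposition~\ref{prop-low} applies.
\end{proof}

For a general monotone $g$ there is no such pointwise margin. Instead we show that all errors are integrable against $y^2$. The next lemma is used for both bounds. Note that $Q\ge-C_0\xi^{-3}$ for large $\xi$, and that $F=y'/y$ satisfies $F'=-F^2-Q$.

\begin{lemma}\label{lem-ode}
Let $L$ be large and $N>L$. Let $y$ be a positive solution of (\ref{ode2}) on $[L,N]$, with $y(L)=L$ and $|F|\le4/\xi$. Then $y\le8\xi$, $|y'|\le32$, and
$$
\int_L^N|y''|\,d\xi\le C,\qquad\int_L^Ny^2\bigl(\xi^{-4}+G/\xi+|F^3-\xi^{-3}|\bigr)\,d\xi\le C,
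$$
where $C$ does not depend on $L,N,y$.
\end{lemma}

\begin{proof}
Let $B=\max y/\xi$. Then $y''\le C_0B\xi^{-2}$, so $y'\le4+C_0B/L$, and hence $B\le4+C_0B/L$. For $L\ge2C_0$ this gives $B\le8$ and $|y'|\le32$. Both $y''$ and its positive part now have bounded integrals, so $\int|y''|\le C$. Since $G\le4\alpha|Q|+C\xi^{-3}$, we have $y^2(\xi^{-4}+G/\xi)\le C(\xi^{-2}+|y''|)$.

Next, $(\xi^2(y/\xi)')'=\xi y''$, so $\xi^2|(y/\xi)'|\le5L+\int_L^\xi t|y''(t)|\,dt$. Dividing by $\xi^2$ and integrating gives $\int|(y/\xi)'|\le5+\int|y''|$. It remains to note that
$$
y^2|F^3-\xi^{-3}|\le C(y/\xi)^2|F-1/\xi|=C(y/\xi)\,|(y/\xi)'|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-gen}(ii) in the nonoscillatory case]\

\noindent\underline{Step 1:} a solution with summable errors. Equation (\ref{ode2}) has a positive solution $y_0$ on a half-line $[L,\infty)$. Then $y=y_0\,(1+\int_L^\xi y_0^{-2})$ is a positive solution with $\int^\infty y^{-2}<\infty$.

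We claim that $|F(\xi)|\le4/\xi$ for large $\xi$. On $[\xi/2,3\xi/2]$ we have $Q\ge-\xi^{-2}$, so $(1/F)'=1+Q/F^2\ge15/16$ wherever $|1/F|\le\xi/4$. If $|F(\xi)|>4/\xi$, then $1/F$ would reach zero inside this interval, which is impossible. After increasing $L$ and rescaling $y$, Lemma~\ref{lem-ode} applies for every $N$. Moreover, $y$ changes by at most a factor $16$ on each $[\xi,2\xi]$, and therefore $y^{-2}=o(1/\xi)$.

By Sturm's comparison theorem, $\min_{[\xi/2,\xi]}Q\le4\pi^2\xi^{-2}$. Since $G$ is nonincreasing, it follows that $G$, $Q$ and $F'$ are $O(\xi^{-2})$. For integers $j\ge2L$ put
$$
e_j=j^{-4}+y(j)^{-4}+\frac{G(j)}j+|F(j)^3-j^{-3}|+\sum_{r\le j/2}c_r(r+1)^3\bigl(G(j-r)-G(j)\bigr).
$$
Then
\begin{equation}\label{summable}
\sum_jy(j)^2e_j<\infty.
\end{equation}
For the first four terms, compare sums with integrals and use Lemma~\ref{lem-ode} and $\int y^{-2}<\infty$. The comparison is valid because $G$ is monotone and $(F^3-\xi^{-3})'=O(\xi^{-4})$. The last term contributes at most $C\sum_{i\ge L}y(i)^2(G(i)-G(i+1))$. Summation by parts bounds this by $C+C\sum_iy(i)^2G(i)/i<\infty$.

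\smallskip\noindent\underline{Step 2:} the perturbation. Let $\kappa\in(0,\delta)$ and $K\ge1$ be constants to be chosen later. Put
$$
\eps(\xi)=\sum_{j\ge2L}e_j\exp(-\kappa|\xi-j|),\qquad\psi=\frac K{y^{2}}\int_\xi^\infty y^2\eps,\qquad\theta=2(F+\psi).
$$
The integral converges by (\ref{summable}), since $y(\xi)\le y(j)(1+|\xi-j|)^4$. We have $\eps(j)\ge e_j$, and $\log\eps$ is $\kappa$-Lipschitz. For large $\xi$ we have $0\le\psi\le y^{-2}\le1/\xi$, so $|\theta|\le10/\xi$. From $\psi'=-2F\psi-K\eps$ we get
\begin{equation}\label{ricc}
\theta'=-\tfrac12\theta^2-2\widetilde Q,\qquad\widetilde Q:=Q+K\eps-\psi^2.
\end{equation}

\smallskip\noindent\underline{Step 3:} the expansion of $\eta_j$. The implied constants below do not depend on $\kappa$ or $K$, once $j$ is large enough in terms of them. Let $r\le j/2$ and $R_r=\int_{j-r}^j|\widetilde Q|$. By (\ref{ricc}), $(\theta^3)'=-\frac32\theta^4-6\theta^2\widetilde Q$ and $(\theta^2)'=-\theta^3-4\theta\widetilde Q$. Integrating these in turn gives, for $\xi\in[j-r,j]$,
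$$
\theta(\xi)^2=\theta_j^2+(j-\xi)\theta_j^3+O(r^2j^{-4}+R_r/j).
$$
One more integration yields
$$
\Delta:=\theta_{j-r}-\theta_j=\frac r2\theta_j^2+\frac{r^2}4\theta_j^3+2\int_{j-r}^j\widetilde Q+O(r^3j^{-4}+rR_r/j).
$$
Also $|\Delta|\le C\min(1/j,\,rj^{-2}+R_r)$, so $\Delta^2=O(r^2j^{-4}+R_r/j)$. By Lemma~\ref{lem-mom}(ii),
\begin{align*}
f_r(\theta_{j-r})={}&f_r(\theta_j)+f_r'(\theta_j)\Bigl(\frac r2\theta_j^2+\frac{r^2}4\theta_j^3\Bigr)+2f_r'(0)\int_{j-r}^j\widetilde Q\\
&+O\bigl((r+1)^4j^{-4}+(r+1)^2R_r/j\bigr).
\end{align*}
On $[j-r,j]$ we have
$$
\widetilde Q=Q(j)+K\eps(j)+O\bigl(G(j-r)-G(j)+(r+1)j^{-4}+y(j)^{-4}+\kappa re^{\delta r}K\eps(j)\bigr).
$$
Now sum over $r$ with weights $c_r$. Using (\ref{id-low}), $E_1'(0)=2\alpha$ and $|Q(j)|/j=O(e_j)$, we obtain
$$
\eta_j=\tfrac12\beta\theta_j^3+4\alpha\bigl(Q(j)+K\eps(j)\bigr)+O\bigl(e_j+(\kappa+1/j)K\eps(j)\bigr).
$$
Here $\frac12\beta\theta_j^3=4\beta F(j)^3+O(j^{-2}y(j)^{-2})=4\beta j^{-3}+O(e_j)$. So (\ref{ode2}) gives
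$$
\eta_j\ge G(j)+(4\alpha-C\kappa-C/j)K\eps(j)-Ce_j.
$$
Choose $\kappa$ with $C\kappa\le\alpha$, and $K$ with $2\alpha K\ge C+1$. Then $\eta_j\ge G(j)+e_j\ge G(j)+j^{-4}$ for large $j$, and Proposition~\ref{prop-low} applies.
\end{proof}

\section{Upper bounds for Hausdorff measure}\label{sec-up}

\begin{proof}[Proof of Proposition~\ref{prop-up}]
Take $\nu$ as in (\ref{frost}). Put $n_j=q^{j+1}-1$ and $W_j=q^{-j}w_j$, so that $W_j$ decreases to zero. By (\ref{def-G}),
$$
H_\nu(n_j)\ge H_\nu(q^{j+1})-\log m\ge q^{j+1}\bigl(h+G(j+1)\bigr)-C.
$$
Therefore
$$
\sum_{j\ge0}(W_j-W_{j+1})H_\nu(n_j)\ge(q-1)h\sum_{j\ge0}w_j+\sum_{j\ge0}(qw_j-w_{j+1})G(j+1)-Cw_0.
$$
By summation by parts and (\ref{subadd}), the left side is at most
$$
\sum_{j\ge0}\ \sum_{i\in I_j,\,q\nmid i}\ \sum_{r\ge0}W_{j+r}h_r(\nu_i).
$$
The term $j=0$ is $O(w_0)$. For $j\ge1$ there are $(q-1)^2q^{j-1}$ values of $i$, so the $j$-th term is at most $(q-1)\bigl(\Gamma_j+\sum_rc_rw_{j+r}h_r(\mu_0)\bigr)$. Since $\Gamma_0\ge0$ and $\sum_{j,r}c_rw_{j+r}h_r(\mu_0)\le h\sum_jw_j$, we obtain (\ref{dual}).
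\end{proof}

To estimate $\Gamma_j$, we show that one of the measures $\mu_\theta$ nearly attains the supremum. Put $\Lambda=5/4$, so that $e^{2\delta}<\Lambda$ and $\Lambda^3<q$.

\begin{lemma}\label{lem-stab}
Let $|\theta|\le\delta$ and $\Lambda^{-r}\le v_r\le\Lambda^r$. Suppose that $\sum_rc_r(v_r\iota_r^\theta-\chi_r)$ is constant on $\Om$, where $\chi_r$ depends only on $\om_1^{r+1}$ and $|\chi_r|\le\eps\Lambda^r$. Then for every $\mu$,
$$
\sum_rc_rv_r\bigl(h_r(\mu)-h_r(\mu_0)\bigr)\le\sum_rc_rv_rf_r(\theta)+C\eps^2.
$$
\end{lemma}

\begin{proof}
Write $d_r=d_r(\mu,\theta)$. By (\ref{def-d}) and the hypothesis,
$$
\sum_rc_rv_r\bigl(h_r(\mu)-h_r(\mu_\theta)\bigr)=\sum_rc_r\int\chi_r\,d(\mu-\mu_\theta)-\sum_rc_rv_rd_r.
$$
By Pinsker's inequality, the $r$-th integral is at most $\eps\Lambda^r\sqrt{2(d_0+\dots+d_r)}\le\eps\Lambda^r\sum_{i\le r}\sqrt{2d_i}$. After changing the order of summation, the right side is at most
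$$
\sum_rc_r\bigl(C\eps\Lambda^r\sqrt{d_r}-\Lambda^{-r}d_r\bigr)\le C^2\eps^2\sum_rc_r\Lambda^{3r}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-gen}(i) for $c>aM^2$]
Suppose that $\Hk^\phi(X)>0$. For $N\ge1$ let
$$
w(\xi)=\xi^{2k-1}(1+\xi/N)^{-2k-1},\qquad\sigma_j=\frac1j+\frac j{j+N}.
$$
All estimates below are uniform in $N$. We have $w^{(i)}/w=O(\xi^{-i})$ and $w^{(k)}(j)/w(j)=Mj^{-k}(1+O(\sigma_j))$. Fix a large $j_0$ and use the weights $w_j=w(\max(j,j_0))$. For $j\ge j_0$ put $v_r=w_{j+r}/w_j$ and $\theta=M^{1/k}/j$. By Taylor's formula,
$$
v_r=\sum_{i=0}^k\frac{w^{(i)}(j)}{w(j)}\frac{r^i}{i!}+O(j^{-k-1}\Lambda^r)=e^{\theta r}+P(r)+O(\sigma_jj^{-k}\Lambda^r),
$$
where $P$ has degree less than $k$ and coefficients $O(1/j)$. By (\ref{tele}) and Lemma~\ref{lem-mom}(i), Lemma~\ref{lem-stab} applies with
$$
\chi_r=(v_r-e^{\theta r})\iota_r^\theta-P(r)\iota_r^0,\qquad\eps=O(\sigma_jj^{-k}).
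$$
Together with Lemma~\ref{lem-mom}(ii) and (iii), it gives
$$
\frac{\Gamma_j}{w_j}\le\sum_{i=0}^k\frac{w^{(i)}(j)}{i!\,w(j)}E_i(\theta)+O(\sigma_jj^{-2k})=\bigl(\alpha M^2+O(\sigma_j)\bigr)j^{-2k}.
$$
The terms $j<j_0$ in (\ref{dual}) are $O(1)$. So (\ref{dual}) and (\ref{G-c}) yield
$$
\alpha\Bigl(\frac ca-M^2\Bigr)\sum_{j\ge j_0}w_jj^{-2k}\le C+C\sum_{j\ge j_0}\sigma_jw_jj^{-2k}.
$$
The last sum is at most $\sum_jj^{-2}+N^{-1}\sum_j(1+j/N)^{-3}=O(1)$. The left side tends to infinity with $N$, a contradiction.
\end{proof}

\noindent{\bf Remark.} This proof uses $\phi$ only at the points $t_j=m^{-q^j}$. For $k=1$, let $g$ be the sum of tent functions of height $2a\tau_j^{-2}$ and width $1/j$, centered at $\tau_j=\log|\log t_j|$. Then (\ref{gauge-g}) is a gauge and $\Hk^\phi(X)=0$. However, (\ref{ode}) is nonoscillatory, because $\int^\infty\tau|g(\tau)-4b\tau^{-3}|\,d\tau<\infty$. So part (ii) needs some regularity assumption on $g$.

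\begin{proof}[Proof of Theorem~\ref{th-gen}(ii) in the oscillatory case]
Suppose that $\Hk^\phi(X)>0$, and let $L$ be a large integer. All estimates below are uniform in $L$.

\smallskip\noindent\underline{Step 1:} the weights. Solve (\ref{ode2}) with $y(L)=L$ and $y'(L)=2$. By oscillation, $y'$ has a first zero $N>L$. On $[L,N]$ we have $0\le F\le2/\xi$, because $(F-2/\xi)'=-2\xi^{-2}-Q<0$ wherever $F=2/\xi$. So Lemma~\ref{lem-ode} applies. Extend $y$ from $[L,N]$ to $[0,\infty)$ by
$$
y(\xi)=\max(\xi,2/\delta)\quad(\xi\le L),\qquad y(\xi)=y(N)\exp\Bigl(-\frac{\xi-N}{y(N)^2}\Bigr)\quad(\xi\ge N).
$$
Let $y'$ denote the right derivative, and keep the notation $F=y'/y$. Then $|F|\le\delta/2$ everywhere. By Lemma~\ref{lem-ode}, both $\sup|y'|$ and the total variation of $y'$ are $O(1)$. We apply (\ref{dual}) with $w_j=y(j)^2$.

\smallskip\noindent\underline{Step 2:} the right side of (\ref{dual}). Put $R_j=\sum_{r\ge1}e^{-\delta r}\operatorname{Var}_{[j,j+r]}y'$. Then $\sum_jR_j=O(1)$, and
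$$
|y(j+r)-y(j)-ry'(j)|\le re^{\delta r}R_j.
$$
With $\theta=2F(j)$, it follows that
$$
v_r:=\frac{w_{j+r}}{w_j}=\Bigl(1+\frac{r\theta}2\Bigr)^2+O\Bigl(\frac{R_j}{y(j)}\Lambda^r\Bigr)=e^{\theta r}+O\Bigl(\Bigl(\theta^2+\frac{R_j}{y(j)}\Bigr)\Lambda^r\Bigr).
$$
Apply Lemma~\ref{lem-stab} with $\chi_r=(v_r-e^{\theta r})\iota_r^\theta$. By (\ref{id-up}) and the bound $|f_r(\theta)|\le C(r+1)|\theta|$, we get
$$
\Gamma_j\le4\alpha y'^2+4\beta\frac{y'^3}y+C\Bigl(\frac{y'^4}{y^2}+|y'|R_j+R_j^2\Bigr),
$$
where $y$ and $y'$ are evaluated at $j$.

The terms containing $R_j$ sum to $O(1)$. Of the other terms, those with $j<L$ sum to $4\alpha L+O(\log L)$, and those with $j\ge N$ sum to $O(1)$. On $[L,N]$ we have $y'^4/y^2=O(\xi^{-2})$. There the functions $y'^2$ and $y'^3/y=y^2F^3$ are $O(1)$ and have total variation $O(1)$, so their sums differ from their integrals by $O(1)$. Using Lemma~\ref{lem-ode} to replace $F^3$ by $\xi^{-3}$, we conclude that
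$$
\sum_j\Gamma_j\le4\alpha L+\int_L^N\bigl(4\alpha y'^2+4\beta\xi^{-3}y^2\bigr)\,d\xi+O(\log L).
$$

\smallskip\noindent\underline{Step 3:} the left side of (\ref{dual}). All its terms are positive. If $L-1\le j\le N-1$ and $\xi\in[j+1,j+2]\cap[L,N]$, then the $j$-th term is at least $(1-C/\xi)\,y(\xi)^2G(\xi)$. By Lemma~\ref{lem-ode} and (\ref{ode2}), the left side is therefore at least
$$
\int_L^NGy^2\,d\xi-O(1)=\int_L^N\bigl(4\alpha Q+4\beta\xi^{-3}\bigr)y^2\,d\xi-O(1).
$$
Since $w_0=O(1)$, comparison with Step 2 gives $\int_L^N(Qy^2-y'^2)\le L+O(\log L)$. But $Qy^2-y'^2=-(yy')'$, so this integral equals $y(L)y'(L)=2L$. This is a contradiction for large $L$.
\end{proof}

\section{Arbitrary gauges}\label{sec-all}

Here we prove Theorem~\ref{th-gen}(iii). Since $T$ is not spherically symmetric, the row sums of $A$ are not all equal. For $u\ne\varnothing$, the value $V_\theta(u)$ depends only on the last letter of $u$. The vector $\mathbf t$ with entries $t_{\mathsf a}=\exp(V_0(\mathsf a)/q)$ satisfies $t_{\mathsf a}^q=(A\mathbf t)_{\mathsf a}$, so it is not constant.

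Suppose that $k\ge2$, and write $\dot V=\partial_\theta V_\theta|_{\theta=0}$. Then $q\dot V(u)=V_0(\mathsf a)+\dot V(\mathsf a)$ whenever $u\mathsf a\in T$. Taking $u=\varnothing$ shows that the right side does not depend on $\mathsf a$. Hence $\dot V$ is constant on $T$, and then $V_0(\mathsf a)$ does not depend on $\mathsf a$. This contradiction shows that $k=1$.

Now suppose that $\Hk^\phi$ is positive and $\sigma$-finite on $X$ for some gauge $\phi$. Take $\nu$ as in (\ref{frost}), and note that $\nu\le C\Hk^\phi$. As in \cite{LG,Peres}, the idea is that the symmetries of Hausdorff measure force a distribution of less than full dimension. To handle $\sigma$-finite measures we average over a compact group of symmetries, a device familiar from the theory of quasi-invariant measures.

\begin{lemma}\label{lem-swap}
If $u,u'\in T$ have the same length $\ell\ge1$ and the same last letter, then $\nu_i[u]-\nu_i[u']\to0$ as $i\to\infty$, $q\nmid i$.
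\end{lemma}

\begin{proof}
Suppose not. After interchanging $u$ and $u'$ if necessary, there are $\eps>0$ and indices $i_1,i_2,\ldots$ with $i_{l+1}>q^\ell i_l$, such that $f=1_{[u]}-1_{[u']}$ satisfies $\int f\,d\nu_{i_l}\ge\eps$ for all $l$. For $\zeta\in\{0,1\}^\N$ define $U_\zeta x$ as follows: for each $l$ with $\zeta_l=1$, if $x|_{J(i_l)}$ begins with one of the words $u,u'$, replace that word by the other. Since the last letters agree, $U_\zeta$ is a continuous involution of $X$.

The $l$-th replacement involves only positions in $[i_l,q^{\ell-1}i_l]$, and these intervals are disjoint. So $x_1^n$ determines all but at most $\ell$ of the first $n$ letters of $U_\zeta x$. Consequently $\Hk^\phi(Y)\le m^\ell\,\Hk^\phi(U_\zeta Y)$ for every $Y\subset X$. Take
$$
Y=\Bigl\{x\in X:\ \frac1N\sum_{l=1}^Nf(x|_{J(i_l)})\not\to0\Bigr\}.
$$
The map $U_\zeta$ multiplies the $l$-th summand by $(-1)^{\zeta_l}$. Let the $\zeta_l$ be independent fair bits. By the strong law of large numbers, for each $x$ we have $U_\zeta x\notin Y$ almost surely. Since $\Hk^\phi$ is $\sigma$-finite on $X$, Tonelli's theorem gives $\Hk^\phi(U_\zeta Y)=0$ for almost every $\zeta$. Thus $\Hk^\phi(Y)=0$, and so $\nu(Y)=0$. By bounded convergence, this contradicts $\int f\,d\nu_{i_l}\ge\eps$.
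\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th-gen}(iii)]
Let $\mu_*$ be a weak limit point of $(\nu_i)$. By Lemma~\ref{lem-swap}, there are nonnegative vectors $\mathbf v_\ell$ such that $\mu_*[u]=\mathbf v_\ell(u_\ell)$ for all $u\in T$ of length $\ell$. Additivity gives $\mathbf v_\ell=A\mathbf v_{\ell+1}$. So each $\mathbf v_\ell$ lies in $\bigcap_nA^n[0,\infty)^m$, which by primitivity is the ray spanned by the Perron eigenvector. These conditions determine the probability measure $\mu_*$, and therefore $\nu_i\to\mu_*$.

The vector $(\mu_0[\mathsf a])_{\mathsf a}$ is proportional to $\mathbf t$. It is not an eigenvector of $A$, because $(A\mathbf t)_{\mathsf a}/t_{\mathsf a}=t_{\mathsf a}^{q-1}$ is not constant. Hence $\mu_*\ne\mu_0$. By (\ref{tele}) and (\ref{def-d}),
$$
h_*:=\sum_rc_rh_r(\mu_*)=h-\sum_rc_rd_r(\mu_*,0)<h.
$$
Each $h_r$ is weakly continuous and at most $\log m$. So (\ref{frost}) and (\ref{subadd}) give
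$$
-\log\phi(m^{-n})\le\sum_{l\le n}h_{r(l)}(\nu_{i(l)})+\log C=(h_*+o(1))\,n.
$$
Thus there is $s'<s$ with $\phi(m^{-n})\ge m^{-ns'}$ for all large $n$. Since $\Hk^\phi$ is $\sigma$-finite on $X$, we get $\dim_HX\le s'$, a contradiction.
\end{proof}

\section{Computation of the constants and two examples}\label{sec-ex}

\begin{proof}[Proof of Theorem~\ref{th-gold}]
Apply Theorem~\ref{th-gen} with $m=q=2$ and $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Then $k=M=1$, and it remains to check (\ref{ab}). Let $\theta=\lambda\log2$, so that $z=2^{\lambda-1}$. We have $V_\theta(\varnothing)=V_\theta(0)$ and $V_\theta(1)=zV_\theta(0)$. So under $\mu_\theta$, the letter $0$ has the same probability $\rho$ at the start and after a $0$, and
$$
1-\rho=\rho^{1+z},\qquad\frac{d\rho}{d\lambda}=-\frac{z\rho(1-\rho)\log\rho\,\log2}{1+z(1-\rho)}.
$$
At $\lambda=0$ we have $\rho=p$. Let $H(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$. Conditioning on the first letter shows that $Z=\sum_rc_rh_r(\mu_\theta)$ satisfies $Z=\frac12H(\rho)+\frac\rho2Z+\frac{1-\rho}4Z$. Hence $Z=2H(\rho)/(3-\rho)$, as in \cite{PS}, and
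$$
\frac{dZ}{d\rho}=\frac{2\bigl(2\log(1-\rho)-3\log\rho\bigr)}{(3-\rho)^2}=\frac{2(2z-1)\log\rho}{(3-\rho)^2}.
$$
Since $D=Z/\log2$, we obtain from (\ref{def-ab})
$$
2a+3b\lambda+O(\lambda^2)=-\frac{D'(\lambda)}\lambda=\frac{2^\lambda(2^\lambda-1)}\lambda\cdot\frac{\rho(1-\rho)(\log\rho)^2}{(3-\rho)^2\bigl(1+z(1-\rho)\bigr)}.
$$
Letting $\lambda\to0$ gives the value of $a$ in (\ref{ab}). The logarithmic derivative at $0$ gives
$$
\frac{3b}{2a\log2}=\frac32-\frac{1-p}{3-p}+\frac{p(1-p)|\log p|}{3-p}\Bigl(\frac1p-\frac1{1-p}+\frac2{p\log p}+\frac3{3-p}\Bigr),
$$
which simplifies to the value of $b$ in (\ref{ab}).
\end{proof}

\noindent{\bf Example 1.} \emph{Every $k$ occurs.} Choose powers of two $N_r^+,N_r^-\ge1$, equal to $1$ for $r>k$, such that $\sum_{r\ge0}z^r\log_2(N_r^+/N_r^-)=(1-qz)^k$. For $m$ large enough, let $\Om^\pm=\prod_{r\ge0}\{0,\ldots,N_r^\pm-1\}$ and $\Om=0\,\Om^+\cup1\,\Om^-$. After the first letter, the transitions of $\mu_\theta$ are uniform and do not depend on $\theta$. At the root, $\log_2(\mu_\theta[0]/\mu_\theta[1])=z(1-qz)^k$, which vanishes to order exactly $k$ at $\theta=0$.

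\medskip

\noindent{\bf Example 2.} \emph{An exact gauge for a periodic matrix.} Let
$$
A=\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix}.
$$
The row sums differ, so $\dim_H\Xi<\dim_M\Xi$. Each nonempty word in $T$ has exactly two extensions by two letters. Hence all prefixes of $X$ of length $n$ have equally many extensions to length $q^2n$. So there is a measure $\nu$ on $X$ which is uniform on the prefixes of length $q^{2j}$ for every $j$. For a gauge with $\phi(3^{-n})=\max_{|u|=n}\nu[u]$, every cover of $X$ by cylinders costs at least $1$, and the cover by prefixes of length $q^{2j}$ costs exactly $1$. Thus $\Hk^\phi(X)=1$.

\end{document}
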